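\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Identities of matrix superalgebras]
{Degrees of polynomial identities of matrix superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of a polynomial identity of the matrix superalgebra $M_{k,l}$ from below in terms of its degrees in the individual variables. It follows that the lower bound in Samoilov's conjectural Amitsur--Levitzki theorem holds asymptotically for identities in which one variable accounts for almost all of the degree. For $M_{n,n}$, the least degree of such an identity is $(2+o(1))n^2$. For identities in a bounded number of variables, the bound given by trace identities is improved by a constant factor. The conjecture for arbitrary identities is not proved.
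\end{abstract}

\maketitle

\section{Introduction}

Amitsur and Levitzki \cite{AL} showed that the least degree of a polynomial identity of the algebra of $k\times k$ matrices is $2k$. In Kemer's structure theory \cite{K}, the matrix algebras belong to a larger family of verbally prime algebras, defined as follows. Let $E=E_0\oplus E_1$ be the Grassmann algebra on countably many generators. The \emph{matrix superalgebra} $M_{k,l}$ consists of the matrices over $E$ of the form
\[
\begin{pmatrix} X_{11}&X_{12}\\ X_{21}&X_{22}\end{pmatrix},
\]
where $X_{11}$ and $X_{22}$ are square matrices over $E_0$ of sizes $k$ and $l$, and $X_{12}$ and $X_{21}$ have entries in $E_1$. The least degree of an identity of $M_{1,1}$ is $5$, by the work of Popov \cite{Po}. Samoilov \cite{Sa} constructed an identity of $M_{k,l}$ of degree
\begin{equation}\label{Sam}
2(kl+k+l)-\min\{k,l\}
\end{equation}
and conjectured that there is none of smaller degree. Related questions on standard identities of matrices over finitely generated Grassmann algebras are studied in \cite{F,BM}.

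The trace identities of $M_{k,l}$ are much better understood. They were determined by Razmyslov \cite{R2} and Berele \cite{B}, and their description implies that the degree $D$ of a nonzero polynomial identity satisfies
\begin{equation}\label{tracebound}
D+1\ge ab,\qquad\text{where } a:=k+1,\quad b:=l+1.
\end{equation}
For large $k$ and $l$ this is about half of \eqref{Sam}. For $M_{n,n}$, the case that we have mainly in mind, the two values of $D$ are $n^2+2n$ and $2n^2+3n$.

In this article we narrow this gap for identities with repeated variables. We prove that a nonzero multihomogeneous identity of $M_{k,l}$ of degree $D$, having degree $m$ in some variable, satisfies
\begin{equation}\label{intro}
\sqrt{D+1+m}+\sqrt{D+1-m}\ \ge\ 2\sqrt{ab}.
\end{equation}
For $m=0$ this is \eqref{tracebound}. If $m/D\to1$, it gives $D\ge(2-o(1))ab$, which is the asymptotic form of Samoilov's bound. An explicit identity in two variables shows that the constant $2$ is attained for $M_{n,n}$ within this class. Inequality \eqref{intro} is a case of Theorem~\ref{main}, which takes several variables into account. That theorem also shows that every identity in at most $r$ variables satisfies
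\[
D+4\ \ge\ \Big(1+\frac1{7r}\Big)ab,
\]
and that $D+4>1.14\,ab$ for $r=2$. These results fall short of the conjecture itself, since they add little to \eqref{tracebound} for multilinear identities with few symmetries (see Remark~\ref{limits}).

The proof does not use substitutions in a fixed algebra $M_{k,l}$. We work with a class of elements of group algebras of symmetric groups whose definition involves neither $k$ nor $l$. The class is stable under the sign twist, which exchanges the rows and the columns of Young diagrams, or equivalently the even and the odd dimensions. It is also stable under an operation which deletes a longest row. A positivity argument shows that a longest row or a longest column must be long, and induction finishes the proof. The sign twist was used by Razmyslov \cite{R1} in his bound for the Nagata--Higman theorem. The positivity argument extends, from class functions to partially symmetric elements, the $\mathfrak{sl}_2$ argument for partitions in a rectangle due to Stanley \cite{St} and Proctor \cite{Pr}. The weights in it are those of Kerov's operators (see \cite{O}).

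Section~\ref{Sec:pre} recalls trace identities and Jucys--Murphy elements and introduces admissible functions. The inequalities for admissible functions are proved in Section~\ref{Sec:adm}. They are applied to the identities of $M_{k,l}$ in Section~\ref{Sec:PI}.

\vskip 0.3cm
\noindent{\bf Notations.} The ground field is $\C$. Since the spaces of multilinear identities of $M_{k,l}$ are defined over $\mathbb Q$, the results on identities hold over every field of characteristic zero. We write $\Sg_X$ for the symmetric group of a finite set $X$, and $\Sg_N$ when $X=\{1,\ldots,N\}$. Permutations are composed from right to left. For a partition $\la$, the conjugate partition is $\la'$ and the Specht module is $S^\la$.

\section{Preliminaries}\label{Sec:pre}

This section contains the two known results on which we rely, and the definition of the functions to which the induction will apply.

\subsection{Functions on bijections}
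Let $P$ and $Q$ be sets of cardinality $N\ge0$, and let $\Hh(P,Q)$ be the space of complex functions on the set of bijections $P\to Q$. We call $N$ the \emph{size} of such a function. The group $\Sg_P$ acts on $\Hh(P,Q)$ by composition. For $f\in\Hh(P,Q)$ and $\la\vdash N$, let $f^\la$ be the $S^\la$-isotypic component of $f$, and put
\[
\Sh(f):=\{\la\vdash N\mid f^\la\ne0\}.
\]
If $P=Q=\{1,\ldots,N\}$, we identify $f$ with $\sum_\sigma f(\sigma)\sigma\in\C\Sg_N$. Then $f^\la$ is the component of $f$ in the minimal two-sided ideal indexed by $\la$. These ideals are mutually orthogonal for the Hermitian form $\langle\cdot,\cdot\rangle$ in which the permutations are orthonormal.

The \emph{Jucys--Murphy elements} are $J_j:=\sum_{i<j}(i,j)$ for $j\ge1$. The following fact is due to Jucys \cite{J} and Murphy \cite{M}.

\begin{prop}\label{JM}
The elements $J_j$ commute. For every polynomial $\varphi$, the product $\varphi(J_1)\cdots\varphi(J_N)$ is central in $\C\Sg_N$ and acts on $S^\la$ by the scalar $\prod_{(i,j)\in\la}\varphi(j-i)$. Here $(i,j)$ is the box in row $i$ and column $j$.
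\end{prop}

\subsection{Trace identities}
The supertrace $\str\colon M_{k,l}\to E_0$ is given by $\str X=\operatorname{tr}X_{11}-\operatorname{tr}X_{22}$. For $\sigma\in\Sg_N$, let $\str_\sigma(x_1,\ldots,x_N)$ be the product of the expressions $\str(x_{i_1}\cdots x_{i_t})$ over the cycles $(i_1,\ldots,i_t)$ of $\sigma$, including the fixed points. The next proposition is proved in \cite{R2,B}.

\begin{prop}\label{RB}
Let $f\in\C\Sg_N$. Then $\sum_\sigma f(\sigma)\str_\sigma(x_1,\ldots,x_N)$ vanishes identically on $M_{k,l}$ if and only if $\la_{k+1}\ge l+1$ for every $\la\in\Sh(f)$.
\end{prop}

\subsection{Admissible functions}
We fix an integer $r\ge1$. Let $M=M_1\sqcup\cdots\sqcup M_r$ be a finite set, where the parts may be empty, and let $i\mapsto p_i$ and $i\mapsto q_i$ be injections of $M$ into $P$ and into $Q$. We call $i\in M$ a \emph{letter}, and $p_i,q_i$ its \emph{ends}. A function $f\in\Hh(P,Q)$, together with these data, is called \emph{admissible} if the following conditions hold.
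\begin{itemize}
\item[(A1)] $f(\sigma)=0$ whenever $\sigma(p_i)=q_i$ for some letter $i$.
\item[(A2)] $f\big((q_i,q_j)\,\sigma\,(p_i,p_j)\big)=f(\sigma)$ for all $\sigma$ and all distinct letters $i,j$ lying in the same part $M_s$.
\end{itemize}
Writing $m_s:=|M_s|$, we define the \emph{weight} of $f$ by
\begin{equation}\label{weight}
w:=\max_s m_s+\sum_{s=1}^r m_s.
\end{equation}
Note that
\begin{equation}\label{wbounds}
w\le 2N\qquad\text{and}\qquad \max_s m_s\ge\frac{w}{r+1}.
\end{equation}

\begin{lem}\label{twist}
Let $f$ be admissible. There is an admissible function $f^*$ of the same size and weight such that $\Sh(f^*)=\{\la'\mid\la\in\Sh(f)\}$.
\end{lem}

\begin{proof}
Fix a bijection $\iota\colon Q\to P$ and put $f^*(\sigma):=\sgn(\iota\sigma)f(\sigma)$. Condition (A1) is clear. Condition (A2) holds because the two transpositions in it contribute two signs. The assertion on $\Sh(f^*)$ follows from $S^\la\otimes\sgn\cong S^{\la'}$.
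\end{proof}

\section{Inequalities for admissible functions}\label{Sec:adm}

We first bound the size of an admissible function whose diagrams all lie inside a rectangle. We then show how to delete a row. Together these steps give a lower bound for the size of an admissible function whose diagrams all contain a rectangle.

\subsection{Diagrams inside a rectangle}

\begin{prop}\label{box}
Let $f$ be a nonzero admissible function of size $N\ge1$. Let $L$ and $C$ be integers such that $\la_1\le L$ and $\la'_1\le C$ for all $\la\in\Sh(f)$. Then
\[
N+m_s\le CL,\qquad\text{for } s=1,\ldots,r.
\]
\end{prop}

\begin{proof}
Put $m:=m_s$. We identify $P$ and $Q$ with $\{1,\ldots,N\}$ in such a way that $M_s=\{1,\ldots,m\}$ and $p_i=q_i=i$ for $i\le m$. Then $f\in\C\Sg_N$ commutes with $\Sg_m$, and $f(\sigma)=0$ if $\sigma$ fixes some $i\le m$.

Let
\[
\varphi(z):=(C+z)(L-z)=CL+(L-C)z-z^2,\qquad \Omega_n:=\varphi(J_1)\cdots\varphi(J_n).
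\]
By Proposition~\ref{JM}, the central element $\Omega_n$ acts on $S^\la$ by $\omega_\la:=\prod_{(i,j)\in\la}\varphi(j-i)$. If $\la_1\le L$ and $\la'_1\le C$, then $\omega_\la>0$. Otherwise $\la$ contains the box $(1,L+1)$ or the box $(C+1,1)$, and $\omega_\la=0$. So multiplication by $\Omega_n$ is positive semidefinite on $\C\Sg_n$ for every $n$.

Put $g:=\sum_{\la\in\Sh(f)}\omega_\la^{-1}f^\la$. Then $g$ commutes with $\Sg_m$, and we have $\Omega_Ng=f$ and $\langle g,f\rangle>0$. We now regard $f$ and $g$ as elements of $\C\Sg_{N+1}$. With $t_i:=(i,N+1)$ and $J:=J_{N+1}=t_1+\cdots+t_N$, we have
\[
\Omega_{N+1}\,g=\varphi(J)f.
\]
Let $\Pi$ be the average of the conjugations by the permutations of $\{1,\ldots,m,N+1\}$. It is an orthogonal projection which commutes with multiplication by $\Omega_{N+1}$, and $(m+1)\Pi g=g+\sum_{i\le m}t_igt_i$. Therefore
\begin{equation}\label{pos}
0\le(m+1)\langle\Pi g,\Omega_{N+1}\Pi g\rangle
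=\langle g,\varphi(J)f\rangle+\sum_{i=1}^m\langle t_igt_i,\varphi(J)f\rangle.
\end{equation}

The element $g$ is supported on permutations fixing $N+1$. The only terms of $\varphi(J)$ which fix $N+1$ are the constant $CL$ and the $N$ terms $-t_j^2$ of $-J^2$. Hence
\begin{equation}\label{diag}
\langle g,\varphi(J)f\rangle=(CL-N)\langle g,f\rangle.
\end{equation}

Now let $i\le m$. The element $t_igt_i$ is supported on permutations fixing $i$. Let $\sigma\in\Sg_N$ satisfy $f(\sigma)\neq0$, so that $j:=\sigma(i)\ne i$. A product $\pi\sigma$ fixes $i$ if and only if $\pi(j)=i$. This fails for $\pi=1$ and for every $\pi=t_h$. For $\pi=t_ht_{h'}$ it holds exactly when $h'=j$ and $h=i$, and then $\pi\sigma=t_it_j\sigma=t_i\sigma t_i$. Thus the part of $\varphi(J)f$ supported on permutations fixing $i$ is $-t_ift_i$, and
\begin{equation}\label{cross}
\langle t_igt_i,\varphi(J)f\rangle=-\langle g,f\rangle.
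\end{equation}
Substituting \eqref{diag} and \eqref{cross} in \eqref{pos} gives $(CL-N-m)\langle g,f\rangle\ge0$, as required.
\end{proof}

\subsection{Deleting a row}
Let $f\in\Hh(P,Q)$. For subsets $A\subseteq P$ and $B\subseteq Q$ of equal cardinality, we define $f_{A,B}\in\Hh(P\setminus A,Q\setminus B)$ by
\[
f_{A,B}(\rho):=\sum_{\beta}f(\beta\sqcup\rho),
\]
where $\beta$ runs over the bijections $A\to B$.

\begin{lem}\label{Pieri}
Let $f\ne0$ have size $N\ge1$, and let $L:=\max\{\la_1\mid\la\in\Sh(f)\}$.
\begin{itemize}
\item[(i)] If $A^+\subseteq P$ has $L+1$ elements, then $\sum_{\pi\in\Sg_{A^+}}f(\sigma\pi)=0$ for every $\sigma$.
\item[(ii)] There are $A$ and $B$ of cardinality $L$ with $f_{A,B}\ne0$.
\item[(iii)] If $|A|=|B|=L$, then every element of $\Sh(f_{A,B})$ has the form $(\la_2,\la_3,\ldots)$ with $\la\in\Sh(f)$.
\end{itemize}
\end{lem}

\begin{proof}
By Pieri's rule, the $\Sg_A$-invariants of $S^\la$ form the $\Sg_{P\setminus A}$-module $\bigoplus_\mu S^\mu$, where $\la/\mu$ runs over the horizontal strips with $|A|$ boxes. There is no such strip if $|A|>\la_1$. If $|A|=\la_1$, there is exactly one, and $\mu=(\la_2,\la_3,\ldots)$. This proves (i). It also proves (iii), since the map $f\mapsto f_{A,B}$ is $\Sg_A$-invariant and $\Sg_{P\setminus A}$-equivariant.

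The common kernel of the averaging operators of the groups $\Sg_A$ with $|A|=L$ is an $\Sg_P$-submodule of $\Hh(P,Q)$. It contains no copy of $S^\la$ with $\la_1=L$, so it does not contain $f$. Hence $\sum_{\pi\in\Sg_A}f(\sigma\pi)\ne0$ for some $A$ and $\sigma$. Taking $B=\sigma(A)$ proves (ii).
\end{proof}

The sets $A$ and $B$ in Lemma~\ref{Pieri}(ii) could meet as many as $2L$ letters of a given part. The proof of the next proposition shows that they can be chosen to meet at most $L$ of them.

\begin{prop}\label{delete}
Let $f$ be a nonzero admissible function of size $N\ge1$ and weight $w$, and let $L:=\max\{\la_1\mid\la\in\Sh(f)\}$. There is a nonzero admissible function $\bar f$ of size $N-L$ and weight at least $w-2L$ such that
\[
\Sh(\bar f)\subseteq\{(\la_2,\la_3,\ldots)\mid\la\in\Sh(f)\}.
\]
\end{prop}

\begin{proof}
We may assume that $m_1=\max_sm_s$. For subsets $A\subseteq P$ and $B\subseteq Q$ of cardinality $L$, let
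\[
I(A,B):=\{i\in M_1\mid p_i\in A\text{ and }q_i\in B\}.
\]
By Lemma~\ref{Pieri}(ii), we can choose such a pair with $f_{A,B}\ne0$ and with $\ell:=|I(A,B)|$ as large as possible. We claim that $p_i\in A$ if and only if $q_i\in B$, for every $i\in M_1$.

Suppose that $q_i\in B$ and $p_i\notin A$. Choose $\rho$ with $f_{A,B}(\rho)\ne0$, and put $A^+:=A\cup\{p_i\}$ and $q:=\rho(p_i)$. For $p\in A^+$, let $X_p$ be the set of bijections $P\to Q$ which agree with $\rho$ outside $A^+$, send $p$ to $q$, and map $A^+\setminus\{p\}$ onto $B$. The sets $X_p$ partition one orbit of $\Sg_{A^+}$. By Lemma~\ref{Pieri}(i),
\begin{equation}\label{exchange}
\sum_{p\in A^+}\Sigma_p=0,\qquad\text{where }\Sigma_p:=\sum_{\sigma\in X_p}f(\sigma).
\end{equation}
There are three kinds of terms.
\begin{itemize}
\item If $p=p_i$, then $\Sigma_p=f_{A,B}(\rho)$.
\item Let $p=p_j$ with $j\in I(A,B)$. Since $q_i,q_j\in B$, the map $\sigma\mapsto(q_i,q_j)\sigma(p_i,p_j)$ is a bijection from $X_{p_j}$ to $X_{p_i}$. So $\Sigma_p=f_{A,B}(\rho)$, by (A2).
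\item For any other $p$, the sum $\Sigma_p$ is a value of $f_{A^+\setminus\{p\},B}$. Here $I(A^+\setminus\{p\},B)=I(A,B)\cup\{i\}$, and so $\Sigma_p=0$ by the maximality of $\ell$.
\end{itemize}
Thus \eqref{exchange} reads $(\ell+1)f_{A,B}(\rho)=0$, a contradiction. The case $p_i\in A$ and $q_i\notin B$ is excluded by exchanging the roles of $P$ and $Q$; this is allowed because the function $\sigma\mapsto f(\sigma^{-1})$ has the same set of diagrams as $f$. The claim follows.

Let $\bar f:=f_{A,B}$, and retain the letters $i$ with $p_i\notin A$ and $q_i\notin B$. Conditions (A1) and (A2) for these letters pass from $f$ to $\bar f$. Let $\bar m_s$ be the number of letters retained in $M_s$. By the claim, $\bar m_1=m_1-\ell$. The letters of $M_1$ occupy $2\ell$ of the $2L$ elements of $A\sqcup B$, so the other parts lose at most $2(L-\ell)$ letters in total. The weight of $\bar f$ is therefore at least
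\[
2\bar m_1+\sum_{s\ge2}\bar m_s\ \ge\ w-2\ell-2(L-\ell)=w-2L.
\]
The assertion on $\Sh(\bar f)$ is Lemma~\ref{Pieri}(iii).
\end{proof}

\subsection{Diagrams containing a rectangle}
Put $\gamma:=2/(r+1)$. For real numbers $0\le y\le N$, we define
\begin{equation}\label{G}
G(N,y):=\Big(\frac{\sqrt{N+\gamma y}+\gamma\sqrt{N-y}}{1+\gamma}\Big)^2.
\end{equation}
We have $G(N,0)=N$, and differentiation shows that $G$ is nonincreasing in $y$.

\begin{lem}\label{calculus}
Let $N>0$, $0\le y\le N$ and $0\le L\le N$. If $\max\{y-L,0\}\le\bar y\le N-L$, then
\[
G(N-L,\bar y)\ \le\ G(N,y)-L\sqrt{\frac{G(N,y)}{N+\gamma y}}.
\]
\end{lem}

\begin{proof}
Put $u:=\sqrt{N+\gamma y}$, $v:=\sqrt{N-y}$ and
\[
\kappa:=\frac{\sqrt{G(N,y)}}{u}=\frac{u+\gamma v}{(1+\gamma)u}.
\]
Since $v\le u$, we have $\kappa\le1$. Consider the continuous function
\[
\psi(x):=G(N-x,\max\{y-x,0\}),\qquad 0\le x\le N.
\]
For $0<x<y$, let $u_x:=\sqrt{u^2-(1+\gamma)x}$, so that $0<u_x\le u$. Then
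\[
\psi(x)=\Big(\frac{u_x+\gamma v}{1+\gamma}\Big)^2\qquad\text{and}\qquad
\psi'(x)=-\frac{u_x+\gamma v}{(1+\gamma)u_x}\le-\kappa.
\]
For $y<x<N$, we have $\psi(x)=N-x$ and $\psi'(x)=-1\le-\kappa$. Hence $G(N-L,\bar y)\le\psi(L)\le\psi(0)-\kappa L$.
\end{proof}

\begin{thm}\label{adm}
Let $a$ and $b$ be positive integers. Let $f$ be a nonzero admissible function of size $N$ and weight $w$ such that $\la_a\ge b$ for all $\la\in\Sh(f)$. Then $G(N,w/2)\ge ab$.
\end{thm}

\begin{proof}
We use induction on $a+b$. Put $y:=w/2$ and $u:=\sqrt{N+\gamma y}$. Let $L$ (resp., $C$) be the largest value of $\la_1$ (resp., $\la_1'$) on $\Sh(f)$. By Proposition~\ref{box} and \eqref{wbounds},
\[
CL\ge N+\frac{w}{r+1}=u^2.
\]
Hence $L\ge u\sqrt{b/a}$ or $C\ge u\sqrt{a/b}$. Passing to the function $f^*$ of Lemma~\ref{twist} exchanges $a$ with $b$ and $L$ with $C$, and preserves $N$ and $w$. So we may assume that
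\begin{equation}\label{long}
L\ge u\sqrt{b/a}.
\end{equation}

Let $\bar f$ be given by Proposition~\ref{delete}, and let $2\bar y$ be its weight. Then $\max\{y-L,0\}\le\bar y\le N-L$, and
\begin{equation}\label{ind}
G(N-L,\bar y)\ge(a-1)b.
\end{equation}
Indeed, \eqref{ind} is trivial for $a=1$. For $a>1$, every $\mu\in\Sh(\bar f)$ satisfies $\mu_{a-1}\ge b$, and the induction hypothesis applies.

Write $G(N,y)=ab\,\xi^2$ with $\xi>0$. By Lemma~\ref{calculus}, \eqref{long} and \eqref{ind}, we have $(a-1)b\le ab\,\xi^2-b\,\xi$. This is equivalent to
\[
(\xi-1)(a\xi+a-1)\ge0.
\]
The second factor is positive, and hence $\xi\ge1$.
\end{proof}

\section{Polynomial identities of $M_{k,l}$}\label{Sec:PI}

We now apply Theorem~\ref{adm} to polynomial identities. We treat identities with a dominant variable first, and then identities in a bounded number of variables. Throughout this section, $a=k+1$ and $b=l+1$.

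\subsection{The general bound}

\begin{thm}\label{main}
Let $h$ be a nonzero multihomogeneous polynomial identity of $M_{k,l}$ of degree $D\ge1$. Choose $r\ge1$ distinct variables, and let $m_1\ge\cdots\ge m_r\ge0$ be the degrees of $h$ in them. Put
\[
N:=D+1\qquad\text{and}\qquad w:=2m_1+m_2+\cdots+m_r.
\]
Then
\begin{equation}\label{mainineq}
(r+1)\sqrt{N+\frac{w}{r+1}}+2\sqrt{N-\frac w2}\ \ge\ (r+3)\sqrt{ab}.
\end{equation}
\end{thm}

\begin{proof}
The complete linearization of $h$ is a nonzero multilinear identity
\[
\tilde h=\sum_{\tau\in\Sg_D}c_\tau\,x_{\tau(1)}\cdots x_{\tau(D)}.
\]
There are disjoint subsets $M_1,\ldots,M_r$ of $\{1,\ldots,D\}$, with $|M_s|=m_s$, such that $\tilde h$ is symmetric in the variables indexed by each $M_s$. Let
\[
f:=\sum_{\tau\in\Sg_D}c_\tau\,\big(\tau(1),\ldots,\tau(D),N\big)\in\C\Sg_N.
\]
Distinct permutations $\tau$ give distinct $N$-cycles, so $f\ne0$. These cycles have no fixed points, and $f$ commutes with each $\Sg_{M_s}$. Hence $f$ is admissible of weight $w$, with $p_i=q_i=i$.

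We have $\sum_\sigma f(\sigma)\str_\sigma=\str(\tilde h\,x_N)$, which vanishes on $M_{k,l}$. By Proposition~\ref{RB}, every $\la\in\Sh(f)$ satisfies $\la_a\ge b$. Theorem~\ref{adm} gives $G(N,w/2)\ge ab$, which is \eqref{mainineq}.
\end{proof}

\subsection{Identities with a dominant variable}

\begin{cor}\label{one}
Let $h$ be a nonzero multihomogeneous identity of $M_{k,l}$ of degree $D\ge1$, having degree $m$ in some variable. Then \eqref{intro} holds. Equivalently,
\[
D+1\ \ge\ \frac{2ab}{1+\sqrt{1-\delta^2}},\qquad\text{where }\delta:=\frac m{D+1}.
\]
In particular, if $p:=D+1-m$ is at most $ab$, then
\begin{equation}\label{fewothers}
D+1\ \ge\ ab+\big(\sqrt{ab}-\sqrt p\,\big)^2.
\end{equation}
\end{cor}

\begin{proof}
Theorem~\ref{main} with $r=1$ and $w=2m$ is \eqref{intro}, and squaring gives the equivalent form. We may also write \eqref{intro} as
\[
\sqrt{2(D+1)-p}\ \ge\ 2\sqrt{ab}-\sqrt p.
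\]
The right-hand side is positive for $p\le ab$, and squaring gives \eqref{fewothers}.
\end{proof}

The degree \eqref{Sam} equals $2ab-\min\{a,b\}-1$. So Corollary~\ref{one} gives Samoilov's lower bound up to a factor which tends to $1$ as $\delta\to1$, uniformly in $k$ and $l$.

For a matching upper bound we use the classical identity of algebraicity of matrix algebras. It holds in $M_{k,l}$ for the same reason as in the ordinary case, and we give the argument.

\begin{prop}\label{algebraicity}
Let $s:=k+l\ge1$. The nonzero polynomial
\[
v_s(x,y):=\sum_{\pi\in\Sg_{\{0,\ldots,s\}}}\sgn(\pi)\,x^{\pi(0)}y\,x^{\pi(1)}y\cdots y\,x^{\pi(s)}
\]
is an identity of $M_{k,l}$. It has degree $s(s+3)/2$, and its degree in $y$ is $s$.
\end{prop}

\begin{proof}
We may replace $E$ by a Grassmann algebra on finitely many generators. Let $\mathfrak m$ be its augmentation ideal, which is nilpotent. By Zariski density, it suffices to show that $v_s(X,Y)=0$ when the reduction $X_0$ of $X$ modulo $\mathfrak m$ has $s$ distinct eigenvalues. Conjugating by an element of $GL_k(\C)\times GL_l(\C)$, we may assume that $X_0$ is diagonal.

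Suppose that the off-diagonal part $Z$ of $X$ has entries in $\mathfrak m^j$, where $j\ge1$. There is $U\in M_{k,l}$ with entries in $\mathfrak m^j$ such that $[U,X_0]=-Z$. The off-diagonal entries of $(1+U)X(1+U)^{-1}$ then lie in $\mathfrak m^{j+1}$. After finitely many such steps, we may assume that $X$ is diagonal.

The diagonal entries $z_1,\ldots,z_s$ of $X$ lie in $E_0$ and are therefore central. The $(i_0,i_s)$ entry of $v_s(X,Y)$ is
\[
\sum_{i_1,\ldots,i_{s-1}}\ \prod_{0\le\alpha<\beta\le s}(z_{i_\beta}-z_{i_\alpha})\;Y_{i_0i_1}\cdots Y_{i_{s-1}i_s}.
\]
Every term vanishes, because two of the $s+1$ indices $i_0,\ldots,i_s$ coincide.
\end{proof}

For $k=l=n$, the degree of $v_{2n}$ is $2n^2+3n$, which is exactly \eqref{Sam}.

\begin{cor}\label{asymp}
Let $(e_n)$ be a sequence with $e_n\ge2n$ and $e_n=o(n^2)$. Consider the nonzero multihomogeneous identities $h(x,y_1,y_2,\ldots)$ of $M_{n,n}$ whose total degree in $y_1,y_2,\ldots$ is at most $e_n$. Their least degree $D_n$ satisfies
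\[
2(n+1)^2-2(n+1)\sqrt{e_n+1}\ \le\ D_n\ \le\ 2n^2+3n
\]
for all large $n$. In particular, $D_n=(2+o(1))n^2$.
\end{cor}

\begin{proof}
The upper bound follows from Proposition~\ref{algebraicity}. The lower bound follows from \eqref{fewothers}, with $ab=(n+1)^2$ and $1\le p\le e_n+1$.
\end{proof}

\subsection{Identities in a bounded number of variables}

\begin{cor}\label{bounded}
Let $r\ge2$. The degree $D$ of a nonzero identity of $M_{k,l}$ in at most $r$ variables satisfies $D+4\ge c_r\,ab$, where
\[
c_r:=\Big(\frac{r+3}{(r+1)\sqrt{1+1/r}+\sqrt{2-2/r}}\Big)^2.
\]
Moreover, $c_2>1.14$ and $c_r\ge1+\frac1{7r}$ for all $r\ge2$.
\end{cor}

\begin{proof}
The multihomogeneous components of an identity are identities, so we may assume that the identity is multihomogeneous. In the notation of Theorem~\ref{main}, we have $w\ge(1+1/r)D$. The left-hand side of \eqref{mainineq} is nonincreasing in $w$, and hence
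\[
(r+1)\sqrt{\frac{r+1}{r}D+1}+2\sqrt{\frac{r-1}{2r}D+1}\ \ge\ (r+3)\sqrt{ab}.
\]
Both coefficients of $D$ are at least $1/4$. So the left-hand side is at most
\[
\big((r+1)\sqrt{1+1/r}+\sqrt{2-2/r}\,\big)\sqrt{D+4},
\]
which proves the first assertion.

We have $c_2=25/(1+3\sqrt{3/2})^2>1.14$. In general, the inequality $\sqrt{1+z}\le1+z/2$ gives
\[
(r+1)\sqrt{1+1/r}+\sqrt{2-2/r}\ \le\ r+\frac32+\sqrt2-\frac{\sqrt2-1}{2r}\ \le\ r+3-0.085-\frac{0.2}{r}.
\]
Therefore
\[
c_r\ \ge\ 1+\frac{0.17\,r+0.4}{r(r+3)}\ \ge\ 1+\frac1{7r},\qquad\text{for }r\ge2.\qedhere
\]
\end{proof}

\begin{rem}\label{limits}
By Corollary~\ref{bounded} and Proposition~\ref{algebraicity}, the least degree of an identity of $M_{n,n}$ in two variables lies between $1.14(n+1)^2-4$ and $2n^2+3n$. We do not know its exact value.

For an arbitrary multilinear identity, our argument gives no improvement of \eqref{tracebound} by a constant factor. In the proof of Theorem~\ref{main} we used only that an $N$-cycle has no fixed points, and not that it has no other proper invariant subsets. Samoilov's conjecture in full remains open.
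\end{rem}

\end{document}
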